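# Optimal input scheme for the light-front Hamiltonian of the two-dimensional $\phi^4$ theory, and its mass spectrum at polylogarithmic cost

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to constant factors, the cost of block encoding the light-front Hamiltonian of the two-dimensional $\phi^4$ theory at total longitudinal momentum $K$. Our circuit uses $O(\sqrt K)$ gates and qubits, and its normalization is within a constant factor of the norm of the Hamiltonian. We prove that $\Omega(\sqrt K)$ gates and qubits are necessary for every assignment of bit strings to Fock states. We then show that the low-lying spectrum is much cheaper to access. Below the critical coupling, the particle-number distribution of low-mass states decays exponentially. On these states we block encode the inverse mass-squared operator with constant normalization and a number of gates polylogarithmic in $K$. Up to $7/8$ of the critical coupling, this gives the squared mass of the lightest particle to relative precision $\eta$ with $\eta^{-1}\,\mathrm{polylog}(K/\eta)$ gates, state preparation included. All results are analytic.

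## I. Introduction

Discretized light-cone quantization (DLCQ) turns a quantum field theory into a finite eigenvalue problem at each total longitudinal momentum $K$ [1,2]. The continuum limit requires $K\to\infty$. For the two-dimensional $\phi^4$ [$(\phi^4)_2$] theory, the basis states are the partitions of $K$, and their number grows as $e^{\Theta(\sqrt K)}$. Classical calculations have reached $K=88$, with about 22 million states per sector [3,4]. Quantum computers can store these states economically [5], but they also need an efficient circuit that inputs the Hamiltonian.

Du and Vary [6] gave an explicit input scheme with $\Theta(K)$ qubits and $\widetilde O(K^5)$ gates. Momentum conservation lowers this gate count, as they anticipate, but $\Theta(K^3)$ monomials remain. Their normalization is at least the number of monomials times the largest rescaled coefficient, which is $\Omega(K^5)$. Kirby et al. [7] store a Fock state in $O(\sqrt K\log K)$ qubits and use $O(K^3)$ operations, each acting on logarithmically many qubits. The later ladder-operator block encoding of Simon et al. [8] improves the individual modules but still sums over the terms one by one. For fermions, Liu et al. [9] reduce the normalization by addressing only occupied modes. We are not aware of an earlier scheme for this theory with a gate count sublinear in $K$.

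In this work, we factorize the Hamiltonian through a single field operator, so that no monomials are enumerated. The table compares the costs at fixed coupling and inverse-polynomial error.

| Scheme | Qubits | Gates per call | Normalization |
|---|---|---|---|
| Ref. [6] | $\Theta(K)$ | $\widetilde O(K^5)$ as stated | $\Omega(K^5)$ |
| Ref. [7] | $O(\sqrt K\log K)$ for the state | $\widetilde O(K^3)$ | sparsity × largest entry |
| Theorem 1 (any coupling) | $O(\sqrt K)$ | $O(\sqrt K)$ | $O(K^2)$ |
| Lower bounds (Sec. III E) | $\Omega(\sqrt K)$ | $\Omega(\sqrt K)$ | $\Omega(K^2)$ |
| Theorem 3 (inverse mass squared, low masses, subcritical coupling) | $\mathrm{polylog}\,K$ | $\mathrm{polylog}\,K$ | $4$ |

Several of our tools come from earlier work. Our registers adapt the Elias–Fano code [10]. Carolan and Schaeffer [11] use related succinct structures for fermions, and Ref. [12] uses unary codes for bosons. Preconditioning by the free Hamiltonian appears in Ref. [13], and placing a preconditioner inside the factors of an operator appears in Refs. [14]. Our truncation bound uses the exponential-weight method of Combes, Thomas and Agmon [15]. Rapid decay of the Fock-sector probabilities in this theory was observed numerically in Ref. [16].

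Section II fixes the notation. Section III constructs the input scheme and proves its optimality. Section IV treats spectral calculations below the critical coupling, and Sec. V concludes.

## II. Theory

### A. Light-front Hamiltonian of the $(\phi^4)_2$ theory

We use the normal-ordered Hamiltonian of Ref. [6], with periodic boundary conditions and no zero mode. Let $m>0$ be the bare mass and $\lambda>0$ the coupling, and set $g=\lambda/4\pi$. For modes $k\ge1$, put $c_k=a_k/\sqrt k$, so that $[c_k,c_l^\dagger]=\delta_{kl}/k$. With unrestricted sums over positive momenta,

$$
H=m^2T+\frac g4W+Y,\qquad Y=\frac g6(X+X^\dagger),\tag{1}
$$

$$
T=\sum_kc_k^\dagger c_k,\qquad W=\sum_{k+l=p+q}c_k^\dagger c_l^\dagger c_pc_q,\qquad X=\sum_{k,l,p}c_{k+l+p}^\dagger c_kc_lc_p .
$$

The Hamiltonian conserves the total momentum and the parity of the particle number $N$. We study it on the space $\mathcal H$ of total momentum $K\ge2$. The mass-squared operator is $M^2=KH$.

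### B. Basis choice and block encodings

A Fock state $\mathcal F$ is specified by its occupations $r_k$. We write $\mathcal F\pm k$ for the state with one boson added to or removed from mode $k$.

For $1\le n\le K$, let $\mathcal V_n$ be spanned by the Fock states with momentum at most $K$ and with $N\le n$. Let $P$ project onto momentum $K$, let $\Pi$ project onto $N\le n$, and put $H_n=\Pi H\Pi$ on $\Pi\mathcal H$. The choice $n=K$ involves no truncation.

Fock states will be stored as bit strings, whose span we call the code space. The *block* of a circuit $U$ is $\langle0|U|0\rangle$, where $|0\rangle$ is the state of the ancillas. We say that $U$ *block encodes* an operator $B$ on the code space if its block is $B\oplus B'$, with $B'$ acting on the orthogonal complement. It does so *with error $\epsilon$* if its block is within $\epsilon$ of such an operator in norm. The direct sum ensures that repeated calls do not leak into invalid strings.

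The standard constructions for adjoints, products and linear combinations [17] preserve this form. Normalizations multiply in a product and add, with their weights, in a linear combination.

## III. Hamiltonian input scheme

### A. Factorized Hamiltonian

Consider the annihilation part of the field at the origin,

$$
\varphi=\sum_{k=1}^Kc_k .
$$

It maps $\mathcal V_n$ into itself, and we take its adjoint within $\mathcal V_n$. Between two states of momentum $K$, only the momentum-conserving terms of $\varphi^{\dagger a}\varphi^b$ survive. Hence

$$
H_n=P\varphi^\dagger V\varphi P,\qquad V=m^2+\frac g4\varphi^\dagger\varphi+\frac g6\big(\varphi^2+\varphi^{\dagger2}\big).\tag{2}
$$

This identity is exact, because every product is normal ordered.

We group the modes into bands. Mode $k$ belongs to band $j(k)=\lfloor\log_2k\rfloor$, where $0\le j\le J=\lfloor\log_2K\rfloor$. Let $N_j$ count the bosons in band $j$, and define

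$$
\Omega_\tau=\sum_{j=0}^J2^{\tau j}N_j,\qquad\tau\in\{1,0,-1\}.
$$

We write $D=\Omega_{-1}$. On $\mathcal V_n$,

$$
\Omega_1\le K,\qquad\Omega_0=N\le n,\qquad T\le D\le2T,\qquad D\le K.\tag{3}
$$

### B. Basis encoding scheme

Low bands have few modes but may hold many bosons. High bands have many modes but hold few bosons. One register design covers both cases.

**Lemma 1.** Let $u,v$ be powers of two, and put $s=\min(u,v)$ and $b=|\log_2(u/v)|$. The occupation vectors $(r_0,\dots,r_{u-1})$ with $\sum_i r_i\le v$ have an injective code of length $\ell=s(b+2)$. Boolean circuits of size $O(\ell)+\mathrm{polylog}(2uv)$ and depth $\mathrm{polylog}(2uv)$ compute from this code:

- (a) the total $\sum_i r_i$, and any specified $r_i$;
- (b) a bijection, in both directions, between the labels $0\le t<\sum_i r_i$ and the pairs $(i,\sigma)$ with $0\le\sigma<r_i$;
- (c) the code obtained by an admissible change $r_i\to r_i\pm1$.

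*Proof.* We first collect operations on an array of $s$ words of $b\ge1$ bits. Given an address $t$, the $s$ pairs of bits $[i<t]$ and $[i=t]$ are computed with $O(s)$ gates by recursion on the bits of $t$. With these bits, we can mask a range, or read, overwrite, insert or delete a word, using $O(sb)$ gates.

The binary tree of partial sums of the array costs $\sum_d(s/2^d)\,O(b+d)=O(sb)$ gates. Masking and then summing gives any prefix sum. To find the first address whose prefix sum exceeds a given number, we descend the tree and read one node per level. This costs $O(sb)$ gates for the reads, plus polylogarithmic arithmetic. All these circuits have polylogarithmic depth.

Next, store integers $y_0,\dots,y_{s-1}\geq0$ with $\sum y_i\le s$ as the string $1^{y_0}0\,1^{y_1}0\cdots1^{y_{s-1}}0$, padded with zeros to length $2s$. The array operations with one-bit words locate the $t$th one or the $t$th zero. They therefore give the prefix sums of $y$ and the group containing the $t$th one. They also implement $y_i\to y_i\pm1$, by inserting or deleting a one.

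*Case $v\le u$.* Divide the modes into $v$ consecutive groups of size $2^b$, and store the group populations in the unary string. List the bosons in order of their modes, and store the $b$ low bits of each mode in an array of $v$ words, padded with zeros. Label the bosons by their positions in this list.

The mode of boson $t$ is obtained from its group and its word. Given a mode $i$, the unary string gives the range of addresses of its group. We compare all words in parallel with the low bits of $i$, mask to that range, and count. This gives $r_i$ and the number $t_i$ of bosons in lower modes. The bijection is $t=t_i+\sigma$. An update inserts or deletes a word at address $t_i$ and updates the unary string.

*Case $v>u$.* Write $r_i=2^by_i+\rho_i$ with $0\le\rho_i<2^b$. Then $\sum y_i\le u$. Store $y$ in the unary string and $\rho$ in an array. Label first the bosons counted by $y$, then those counted by $\rho$:

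$$
t=\begin{cases}2^b\sum_{i'<i}y_{i'}+\sigma,&\sigma<2^by_i,\\[2pt]
2^b\sum_{i'}y_{i'}+\sum_{i'<i}\rho_{i'}+\sigma-2^by_i,&\sigma\ge2^by_i.\end{cases}
$$

Prefix sums compute this map. A search in $y$ or in $\rho$ inverts it. An update overwrites $\rho_i$ and passes any carry or borrow to $y_i$.

In both cases, each task uses a constant number of the operations above. ∎

For band $j$ we take $u=2^j$, and we let $v$ be the least power of two that is at least $\min(n,K/2^j)$. The system register consists of all band codes and a counter holding the total momentum. Let $L$ be its length.

For $n=K$, put $J'=\lceil\log_2K\rceil$. Then $v=2^{J'-j}$, and

$$
L=\sum_{j=0}^J2^{J'/2}\,2^{-|J'-2j|/2}\big(|J'-2j|+2\big)+O(\log K)=O(\sqrt K).\tag{4}
$$

For general $n$ we have $s<2n$ in every band, so

$$
L=O(n\log^2K).\tag{5}
$$

To act on a band specified by a quantum register, we run the circuits of all bands and select the required output. The cost is $O(L)+\mathrm{polylog}\,K$.

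### C. Circuit representation of the field

Our circuits use two kinds of operations. The first adds a Boolean function, modulo two, to an ancilla register. Bennett's method [18] implements it with constant overhead in size. If we have circuits for a bijection and for its inverse, we can also apply the bijection in place on valid inputs.

The second is an $R_y$ rotation whose angle is computed from polylogarithmically many bits. For now we treat these rotations as exact. One rotation of a fresh ancilla multiplies an amplitude in the block by a computed factor in $[0,1]$. We call this *damping*. A sequence of $O(\log K)$ rotations prepares a state on $O(\log K)$ qubits if its amplitudes are nonnegative and its cumulative probabilities are ratios of efficiently computable integers [19]. All auxiliary states below are of this form.

The basic module removes one boson, chosen coherently with weight $2^{\tau j}$. A flag qubit first rejects the vacuum. On any other Fock state $\mathcal F$, we proceed as follows.

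*Step 1.* Compute $N_0,\dots,N_J$, prepare

$$
\Omega_\tau^{-1/2}\sum_j2^{\tau j/2}\sum_{t<N_j}|j,t\rangle,
$$

and uncompute the $N_j$.

*Step 2.* Convert $(j,t)$ in place into the mode $k$ and the label $0\le\sigma<r_k$, using Lemma 1(b).

*Step 3.* Compute $r_k$, undo the preparation of $r_k^{-1/2}\sum_{\sigma<r_k}|\sigma\rangle$, and uncompute $r_k$. This supplies the Bose factor $\sqrt{r_k}$.

*Step 4.* Replace $\mathcal F$ in place by $\mathcal F'=\mathcal F-k$, using Lemma 1(c), and update the counter.

*Step 5.* Set a rejection flag unless $k\geq1$ and $\mathcal F'+k\in\mathcal V_n$. This test needs only the counter and the particle number.

With all ancillas other than the mode register projected onto zero, the module acts as

$$
E_\tau|\mathcal F\rangle=\sum_k\sqrt{\frac{2^{\tau j(k)}r_k}{\Omega_\tau(\mathcal F)}}\;|\mathcal F-k\rangle|k\rangle .\tag{6}
$$

Step 5 never rejects in the forward direction. It is needed for the inverse circuit. A valid input that passes this test is sent to the valid string $\mathcal F'+k$ by the inverse of Step 4, and the remaining steps do not change the system register. Thus both the block and its adjoint preserve valid strings, which gives the direct-sum form required in Sec. II B.

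We obtain two modules from Eq. (6).

*The field.* Take $\tau=1$ with $\beta=2K$, or $\tau=0$ with $\beta=n(J+1)$. Define

$$
Z_\tau=\sum_{j=0}^J2^{-\tau j},\qquad|\omega_\tau\rangle=Z_\tau^{-1/2}\sum_{k=1}^{2^{J+1}-1}2^{-(1+\tau)j(k)/2}|k\rangle .
$$

By Eq. (3), $Z_\tau\Omega_\tau\le\beta$. We damp by $\sqrt{Z_\tau\Omega_\tau/\beta}$, apply $E_\tau$, damp by $\sqrt{2^{j(k)}/k}$, and undo the preparation of $|\omega_\tau\rangle$. With $j=j(k)$, the amplitude of $|\mathcal F-k\rangle$ is

$$
\sqrt{\frac{Z_\tau\Omega_\tau}{\beta}}\cdot\sqrt{\frac{2^{\tau j}r_k}{\Omega_\tau}}\cdot\sqrt{\frac{2^j}{k}}\cdot\frac{2^{-(1+\tau)j/2}}{\sqrt{Z_\tau}}=\sqrt{\frac{r_k}{k\beta}} .
$$

This circuit block encodes $\varphi/\sqrt\beta$ on $\mathcal V_n$.

*The preconditioned field.* We apply $E_{-1}$ and damp by $\sqrt{2^{j(k)}/k}$. We then add $K$ minus the counter, bitwise modulo two, to the mode register. That register returns to zero exactly when the input had momentum $K$, and in this case the amplitude is $\sqrt{r_k/(kD)}$. The circuit therefore block encodes

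$$
R=\varphi D^{-1/2}P\tag{7}
$$

with normalization one.

### D. Encoding the many-boson Hamiltonian

The operator $V$ of Eq. (2) is a combination of $1$, $\varphi^\dagger\varphi/\beta$, $\varphi^2/\beta$ and $\varphi^{\dagger2}/\beta$. The weights are $m^2$, $g\beta/4$, $g\beta/6$ and $g\beta/6$. A constant number of modules thus block encodes $A_n/\nu$ on $\Pi\mathcal H$, where

$$
A_n=R^\dagger VR=D^{-1/2}H_nD^{-1/2},\qquad\nu=m^2+\tfrac7{12}g\beta .\tag{8}
$$

For the full Hamiltonian, we take $n=K$ and $\beta=2K$. Damping by $\sqrt{D/K}$ on both sides of Eq. (8) gives $H/(K\nu)$.

### E. Analysis of the gate and qubit cost

The Boolean operations use $O(L)+\mathrm{polylog}\,K$ Toffoli, CNOT and NOT gates, and as many ancillas. Trees of CNOT gates implement the fan-out, so the depth is polylogarithmic. Adding a control changes the size by a constant factor.

There are polylogarithmically many rotations. For each, we compute the angle to $O(\log(K/\epsilon))$ bits, rotate conditionally on each bit, and uncompute the angle. A fixed rotation has a Clifford+$T$ approximation of length logarithmic in the inverse error [20]. The circuit for Eq. (8), compiled to error $\epsilon$, therefore uses

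$$
O(L)+\mathrm{polylog}(K/\epsilon)\tag{9}
$$

gates and qubits.

The state with $K$ bosons in mode 1 gives

$$
\|H\|\ge\langle1^K|H|1^K\rangle=m^2K+\tfrac14gK(K-1).\tag{10}
$$

Equations (4) and (8)–(10) prove the following.

**Theorem 1.** For all $m,\lambda>0$, $K\ge2$ and $0<\epsilon<1/2$, there is an explicit Clifford+$T$ circuit that block encodes $H/\alpha$ on $\mathcal H$ with error $\epsilon$, where

$$
\alpha=m^2K+\tfrac76gK^2\le\frac{14}3\,\frac K{K-1}\,\|H\| .
$$

It uses $O(\sqrt K)+\mathrm{polylog}(K/\epsilon)$ gates and qubits, including all ancillas, and has depth $\mathrm{polylog}(K/\epsilon)$.

A block has norm at most one, so the normalization is optimal up to a constant factor. The gate and qubit counts are also optimal, even if a large error is allowed.

**Theorem 2.** Assign distinct bit strings to the Fock states of $\mathcal H$ in any way. Let $B$ be the block of a circuit of arbitrary one- and two-qubit gates. Suppose that, for some $\alpha$ and all $\mathcal F,\mathcal F'$,

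$$
\big|\alpha\langle\mathcal F'|B|\mathcal F\rangle-\langle\mathcal F'|H|\mathcal F\rangle\big|\le g\sqrt K/17 .
$$

Then the circuit acts on at least $d=\lfloor\sqrt{K/2}\rfloor-1$ qubits and has at least $d/2$ gates.

*Proof.* Assume $d\ge1$. For each subset of $\{3,5,\dots,2d+1\}$, place one boson in each chosen mode and put the remaining momentum in mode 1. This gives $2^d$ states. Each has $r_1\ge K/2$, since $3+5+\dots+(2d+1)<K/2$.

Repeatedly replace a boson of momentum $k\ge3$ by three bosons of momenta $k-2$, $1$ and $1$. This connects each of the states to $|1^K\rangle$, with $r_1\ge K/2$ and $k<\sqrt{2K}$ throughout. All monomials of $H$ have nonnegative matrix elements, so each step satisfies

$$
\langle\mathcal F'|H|\mathcal F\rangle\ge\frac g6\langle\mathcal F'|c_{k-2}^\dagger c_1^{\dagger2}c_k|\mathcal F\rangle\ge\frac{g\,r_1}{6k}>\frac{g\sqrt K}{17}.
$$

Hence $\langle\mathcal F'|B|\mathcal F\rangle\ne0$, and the two strings agree on every qubit that the circuit leaves untouched. All $2^d$ strings therefore agree on those qubits. Since the strings are distinct, the circuit touches at least $d$ qubits. ∎

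## IV. Spectral calculations below the critical coupling

Masses of order $m$ correspond to eigenvalues of $H$ of order $m^2/K$, whereas $\|H\|=\Theta(K^2)$. Standard phase estimation thus makes of order $K^3$ calls even to an optimal encoding of $H$. We now remove this polynomial dependence in the symmetric phase.

Let $\lambda_c(K)$ be the supremum of the couplings for which $H\ge0$ on $\mathcal H$. This is the coupling at which the lowest mass vanishes. Numerical extrapolations give $\lambda_c/m^2\approx23$ as $K\to\infty$ [3,4]. Throughout this section, we assume

$$
\lambda\le(1-\delta)\lambda_c(K),\qquad0<\delta<1.\tag{11}
$$

Since $H(\lambda)=(1-\delta)H\big(\lambda/(1-\delta)\big)+\delta m^2T$, we obtain

$$
H\ge\delta m^2T,\qquad M^2\ge\delta m^2N^2\ge\delta m^2 .\tag{12}
$$

The second bound uses $KT\ge N^2$, which is the Cauchy–Schwarz inequality for the occupations. In particular,

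$$
G=\delta m^2(M^2)^{-1}
$$

satisfies $0<G\le1$. Its largest eigenvalues correspond to the lightest states.

### A. Bound on the number-changing interaction

**Lemma 2.** Put $h=\sum_{k=1}^K1/k$ and $\Gamma=17\big[1+gh/(4\delta m^2)\big]$. Then $\pm Y\le\Gamma H$ on $\mathcal H$.

*Proof.* For $q\ge1$, define $C_q=\sum_{k+l=q}c_kc_l$ and $S_q=\sum_kc_k^\dagger c_{k+q}$. Then

$$
W=\sum_qC_q^\dagger C_q,\qquad X=\sum_qS_q^\dagger C_q .
$$

Normal ordering gives

$$
\sum_qS_q^\dagger S_q=\sum_{q,k,l}c_{k+q}^\dagger c_l^\dagger c_kc_{l+q}+\sum_p\Big(\sum_{k<p}\frac1k\Big)c_p^\dagger c_p .
$$

The quartic sum consists of the terms of $W$ in which the first created momentum exceeds the first annihilated momentum. Exchanging the two creation operators, and also the two annihilation operators, shows that it equals the sum of the terms with the opposite inequality. The remaining terms of $W$ sum to $\sum_{k,l}(c_kc_l)^\dagger c_kc_l\ge0$. Hence

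$$
\sum_qS_q^\dagger S_q\le\tfrac12W+hT .
$$

For any $t>0$, expanding $\sum_q(tC_q\mp S_q)^\dagger(tC_q\mp S_q)\ge0$ now gives

$$
\pm(X+X^\dagger)\le\Big(t+\frac1{2t}\Big)W+\frac htT .\tag{13}
$$

With $t=1/\sqrt2$, we find $\pm Y\le\frac{\sqrt2}6g(W+hT)$. By Eq. (1),

$$
H+\frac{gh}4T\ge\Big(\frac14-\frac{\sqrt2}6\Big)g(W+hT).
$$

The coefficient on the right is positive. Combining the two bounds gives $\pm Y\le(8+6\sqrt2)(H+ghT/4)$. The claim follows from $8+6\sqrt2<17$ and Eq. (12). ∎

Taking $t=1$ in Eq. (13) also gives $H\ge(m^2-gh/6)T$ at every coupling. Thus $\lambda_c(K)\ge24\pi m^2/h$.

### B. Fock-sector truncation

Fix a mass bound $\bar M\ge m$, and let $Q$ project onto the eigenstates with $M^2\le\bar M^2$. The one-boson state $|K^1\rangle$ has $\langle M^2\rangle=m^2$, so $Q\neq0$. Define $G_n=\delta m^2(KH_n)^{-1}$ on $\Pi\mathcal H$, and extend it by zero to $\mathcal H$.

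**Lemma 3.** Put $n_0=2\bar M/(m\sqrt\delta)$ and $\theta=1/(3\sqrt\Gamma)$. For $n\ge n_0$,

$$
\|(1-\Pi)Q\|\le\sqrt2\,e^{-\theta(n-n_0)},\qquad\|(G_n-G)Q\|\le2n_0\sqrt\Gamma\,e^{-\theta(n-n_0)} .
$$

*Proof.* Let $w=e^{\theta(N-n_0)}$. The operator $X$ lowers $N$ by two, while $T$ and $W$ conserve it. The Hermitian part of $wM^2w^{-1}$ is therefore $M^2+(\cosh2\theta-1)KY$. Since $\cosh2\theta-1\le4\theta^2<1/(2\Gamma)$, Lemma 2 gives

$$
\mathrm{Re}\,\langle w\psi,wM^2\psi\rangle\ge\tfrac12\langle w\psi,M^2w\psi\rangle\qquad\text{for all }\psi\in\mathcal H.\tag{14}
$$

Choose $\psi=Q\psi$ to be a unit eigenvector of $Qw^2Q$ with the largest eigenvalue $z=\|wQ\|^2$. As $Q$ commutes with $M^2$, the left side of Eq. (14) equals $z\langle\psi,M^2\psi\rangle\le z\bar M^2$.

The part of $w\psi$ with $N\le n_0$ has norm at most one. The remaining part thus has squared norm at least $z-1$. By Eq. (12), the right side of Eq. (14) is at least $\frac12\delta m^2n_0^2(z-1)=2\bar M^2(z-1)$. Hence $z\le2$, which proves the first bound.

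Now let $\xi=Q\xi$ with $\|\xi\|\le1$. Equation (14) and $\|wQ\|^2\le2$ give

$$
\langle w\xi,M^2w\xi\rangle\le2\|w\xi\|\,\|wM^2\xi\|\le4\bar M^2 .
$$

The operator $H_d=H-Y$ is nonnegative and commutes with $N$. Lemma 2 gives $H_d\le(1+\Gamma)H$. Conjugation by $i^N$ changes the sign of $Y$, so $H_d-Y\ge0$ and $H\le2H_d$. For $\xi_>=(1-\Pi)\xi$, it follows that

$$
\langle\xi_>,M^2\xi_>\rangle\le2Ke^{-2\theta(n-n_0)}\langle w\xi,H_dw\xi\rangle\le8(1+\Gamma)\bar M^2e^{-2\theta(n-n_0)} .\tag{15}
$$

Finally, take any unit vector $\psi=Q\psi$, and set $\xi=G\psi$ and $\xi_n=G_n\psi$. Then $\Pi M^2(\xi-\xi_n)=0$. Thus $\xi_n$ is the vector of $\Pi\mathcal H$ closest to $\xi$ in the norm defined by $M^2$. Comparing it with $\Pi\xi$ and using Eq. (12), we get

$$
\delta m^2\|\xi-\xi_n\|^2\le\langle\xi_>,M^2\xi_>\rangle .
$$

By Eq. (15), $\|\xi-\xi_n\|^2\le2(1+\Gamma)n_0^2e^{-2\theta(n-n_0)}$. Since $1+\Gamma\le2\Gamma$, the second bound follows. ∎

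Both errors are at most $\epsilon$ if we choose

$$
n=\min\Big\{K,\ \Big\lceil n_0+3\sqrt\Gamma\,\ln\frac{2n_0\sqrt\Gamma}{\epsilon}\Big\rceil\Big\}.\tag{16}
$$

For fixed $\lambda/m^2$, $\delta$, $\bar M/m$ and $\epsilon$, this retains only $O(\sqrt{\log K}\,\log\log K)$ bosons.

### C. Input scheme for the inverse mass-squared operator

Truncation alone is not enough, since $\|KH_n\|$ still grows polynomially with $K$. We therefore invert the preconditioned operator $A_n$ of Eq. (8), now choosing $\beta=n(J+1)$.

Equations (3) and (12) give $A_n\ge\delta m^2/2$. The spectrum of $A_n/\nu$ thus lies in $[1/\kappa,1]$, where

$$
\kappa=\frac{2\nu}{\delta m^2}=\frac2\delta\Big[1+\frac{7g}{12m^2}\,n(J+1)\Big].
$$

We use the following result of Gilyén et al. [17]. Suppose that a circuit block encodes a Hermitian operator $B$ with spectrum in $[1/\kappa,1]$, where $\kappa\ge2$. Then $B^{-1}/(2\kappa)$ can be block encoded with error $\epsilon$ using $O(\kappa\log(\kappa/\epsilon))$ calls to that circuit and its inverse, interleaved with phase rotations about the zero state of the ancillas. The construction applies a polynomial to the singular values, so it respects the direct sum in Sec. II B.

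For $B=A_n/\nu$, this yields $\frac14\delta m^2A_n^{-1}$. Since $KD\ge KT\ge1$, we can damp by $(KD)^{-1/2}$ on both sides. The result is

$$
(KD)^{-1/2}\,\frac{\delta m^2}4A_n^{-1}\,(KD)^{-1/2}=\frac14G_n .
$$

We compile each call to an error of order $\epsilon$ divided by the number of calls. By Eqs. (5) and (9), each call then costs $\widetilde O(n)$ gates and qubits, and there are $\widetilde O(n/\delta)$ calls. From here on, $\widetilde O$ hides powers of $\log[K\bar M/(m\delta\epsilon)]$ and constants that depend on an upper bound for $\lambda/m^2$. Equation (16) gives $n=\widetilde O(\delta^{-1/2}\bar M/m)$, and we have proved the following.

**Theorem 3.** Assume Eq. (11), and let $\bar M\ge m$ and $0<\epsilon<1/2$. With $n$ given by Eq. (16),

$$
\|(1-\Pi)Q\|\le\epsilon,\qquad\|(G_n-G)Q\|\le\epsilon .
$$

An explicit Clifford+$T$ circuit block encodes $G_n/4$ on $\Pi\mathcal H$ with error $\epsilon$. It uses $\widetilde O(\delta^{-1/2}\bar M/m)$ qubits and $\widetilde O(\delta^{-2}\bar M^2/m^2)$ gates.

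This does not conflict with Theorem 2, which concerns circuits that reproduce $H$ on all Fock states.

### D. Computing the masses

Let $\mu_0\le\bar M^2$ be the lowest eigenvalue of $M^2$ in the even or the odd sector, with unit eigenvector $\psi$. Suppose that we can prepare a pivot state $\psi_0\in\Pi\mathcal H$ in that sector with $|\langle\psi_0,\psi\rangle|\ge\gamma$. For a relative precision $0<\eta\le1$, set

$$
x_0=\frac{\delta m^2}{\mu_0},\qquad\Delta=\frac{\eta\,\delta m^2}{4\bar M^2},\qquad\epsilon\le\frac{\gamma\Delta}2 .
$$

By the variational principle, no eigenvalue of $G_n$ in this sector exceeds $x_0$. Theorem 3 gives $\|(G_n-x_0)\psi\|\le\epsilon$. The component of $\psi$ outside the spectral window $[x_0-\Delta,x_0]$ of $G_n$ therefore has norm at most $\gamma/2$. Consequently, $\psi_0$ has weight at least $\gamma^2/4$ inside the window.

Phase estimation of a block-encoded Hermitian operator, at resolution $\Delta$, takes $O(1/\Delta)$ calls up to logarithmic factors [17,21]. We run it $O(\gamma^{-2})$ times on $\psi_0$, each time with failure probability a small multiple of $\gamma^2$, and keep the largest outcome. Taking $\epsilon$ small compared with the inverse of the total number of calls controls the circuit errors at logarithmic cost.

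With probability at least $2/3$, the outcome is within $2\Delta\le\eta x_0/2$ of $x_0$. It then determines $\mu_0$ to relative precision $\eta$. Apart from the preparations of the pivot, the gate count is

$$
\widetilde O\big(\gamma^{-2}\eta^{-1}\delta^{-3}\bar M^4/m^4\big).\tag{17}
$$

In the odd sector, we can remove the assumption on the pivot over most of the symmetric phase. Take $\psi_0=|K^1\rangle$, which is a single bit string in our encoding. Then $\mu_0\le m^2$, so we may set $\bar M=m$. Every other odd Fock state has $N\ge3$, and Eq. (12) gives

$$
\frac1\delta\ge\langle\psi,N^2\psi\rangle\ge9-8|\langle\psi_0,\psi\rangle|^2 .
$$

For $\delta=1/8$, we may therefore take $\gamma^2=1/8$ in Eq. (17).

**Corollary.** Suppose that $\lambda\le\frac78\lambda_c(K)$ and that $\lambda/m^2$ is bounded by a constant. The lowest odd-sector eigenvalue of the untruncated operator $M^2$ can be computed to relative precision $\eta$, with probability at least $2/3$, using $\eta^{-1}\mathrm{polylog}(K/\eta)$ gates and $\mathrm{polylog}(K/\eta)$ qubits in total.

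## V. Summary and outlook

We have reduced the cost of inputting the DLCQ Hamiltonian of the $(\phi^4)_2$ theory to $O(\sqrt K)$ gates and qubits, with normalization $O(K^2)$. All three scalings are optimal for encodings of Fock states as bit strings. Below the critical coupling, an exponential bound on the Fock-sector tails and a preconditioned circuit give access to the low-lying masses at a cost polylogarithmic in $K$.

These results are asymptotic. We have not optimized the constants, and Eq. (16) is conservative at the resolutions now in use. Section IV is stated relative to $\lambda_c(K)$. Numerical work indicates that this coupling has a positive limit, but we have proved only $\lambda_c(K)\ge24\pi m^2/h$. Lemma 3 also reduces the classical problem to dimension at most $K^n$, which is quasipolynomial in $K$ at fixed parameters. We therefore claim no exponential quantum advantage below the critical coupling.

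The factorization in Eq. (2) holds for any normal-ordered polynomial interaction, with $V$ replaced by the corresponding polynomial in $\varphi$ and $\varphi^\dagger$. Extending the scheme to transverse dimensions, and obtaining a comparable low-energy encoding in the broken phase, remain open.
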